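# Dark Matter and $(g-2)_{\mu,e}$ in radiative Dirac neutrino mass models with a single leptonic CP phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark sectors that generate Dirac neutrino masses can also give chirally enhanced contributions to the electron and muon anomalous magnetic moments (AMMs). They survive the limits on $\mu\to e\gamma$ and on the electron electric dipole moment (EDM) only if their couplings are nearly diagonal and real, which has been assumed. We construct models in which both properties follow from one anomaly-free $U(1)$ gauge symmetry. Outside the quark sector, the most general renormalizable Lagrangian contains exactly one CP phase, the one measured in neutrino oscillations. Charged-lepton flavor violation starts at second order in the neutrino Yukawa couplings, and lepton EDMs at sixth order. The same symmetry stabilizes dark matter and protects the Dirac nature of neutrinos. Anomaly cancellation forces all lepton masses to be radiative, and forces one AMM shift to have the opposite sign to the other two. We give benchmarks for both the cesium and the rubidium value of the electron AMM.

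## I. INTRODUCTION

The Standard Model (SM) accounts for neither neutrino masses nor dark matter (DM), and the lepton AMMs are among the sharpest probes of whatever does. For the muon, the 2025 SM evaluation gives [1]
$$\Delta a_\mu=(38\pm63)\times10^{-11},\tag{1}$$
in place of the 2021 discrepancy $(251\pm59)\times10^{-11}$. The electron measurement [2] has two readings, because the cesium [3] and rubidium [4] values of the fine-structure constant disagree:
$$\Delta a_e^{\rm Cs}=(-10.0\pm2.6)\times10^{-13},\qquad \Delta a_e^{\rm Rb}=(3.5\pm1.6)\times10^{-13}.\tag{2}$$

Chowdhury, Ehsanuzzaman and Saad [5] showed that one set of dark fields can generate one-loop Dirac neutrino masses and AMM shifts of opposite sign. A remnant of gauged $B-L$ stabilizes their DM, following Refs. [6,7]. They took two Yukawa matrices to be diagonal and all couplings to be real, and left flavor violation and EDMs open. These are strong assumptions [8], since ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [9] and $|d_e|<4.1\times10^{-30}\,e$ cm [10]. For $|\Delta a_e|\sim10^{-12}$, the second limit requires the phases of the electron mass and dipole to agree to $2\times10^{-7}$.

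A lepton mass generated by the same loop as the dipole is known to align the two [11–13], with a sign of $\Delta a_\ell$ set by the charges in the loop [13,14]. Chiang and Yagyu [14] realized this by imposing $Z_2\times Z_2'\times U(1)_\ell$. The extension to Majorana neutrinos [15] assumes how flavor is broken, takes real parameters and gives $\Delta a_e>0$. Gauge symmetries were used for radiative lepton masses in Refs. [16–18]. The closest work is Chang's [18], where a non-universal gauged lepton number suppresses flavor violation. There a negative $\Delta a_e$ needs a tree-level term whose phase is aligned by hand, and neutrino masses and DM are left to an extension.

In this work we remove the flavor and CP assumptions. We impose only gauge invariance and renormalizability, allow arbitrary complex couplings, and show the following.

1. DM is exactly stable and Majorana masses are forbidden to all orders.
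2. The diagonal, real textures assumed in Ref. [5] for the charged-lepton couplings are the only ones possible.
3. One complex $3\times2$ matrix carries all leptonic flavor and CP violation, and it reproduces any neutrino mixing matrix.
4. Two of the three AMM shifts are positive and one is negative.

To our knowledge, no earlier model obtains these properties together. The fermion sector is no larger than in Ref. [5], and the price is five more weak-singlet scalars.

Section II derives the structure required by anomaly cancellation, and Sec. III establishes the results above. Sections IV and V give leading-order analytic estimates of the experimental constraints and the DM phenomenology. We conclude in Sec. VI.

## II. SETUP

We start from the ingredients of Ref. [5]. These are the Higgs doublet $H$, three right-handed neutrinos, three vector-like weak-singlet fermions $\psi_i$, and dark scalars $\phi\sim(2,-\frac12)$, $\eta\sim(1,1)$ and $S\sim(1,0)$ under $SU(2)_L\times U(1)_Y$. A partner $\psi_i$ of electric charge $Q_i$ closes a loop on lepton $i$ through
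$$Q_i=0:\ \ \overline L_i\phi\,\psi_{Ri},\ \ \overline\psi_{Li}\eta\,\ell_{Ri};\qquad\quad Q_i=-1:\ \ \overline L_i\tilde\phi\,\psi_{Ri},\ \ \overline\psi_{Li}S^*\ell_{Ri},\tag{3}$$
where $\tilde\phi=\epsilon\phi^*$. These are the loops of Model-A and Model-B of Ref. [5]. They use the same scalars and can therefore coexist.

If a tree-level Yukawa coupling accompanies such a loop, the ratio of the two contributions to the mass is rephasing invariant and has an arbitrary phase. We therefore replace $B-L$ by a symmetry $U(1)_X$ that forbids the electron Yukawa coupling.

Adding a multiple of hypercharge sets $X(H)=0$. Tree-level quark masses then make the quarks vector-like under $X$. Let $q_i,l_i,e_i$ be the charges of the quarks, $L_i$ and $\ell_{Ri}$. The $SU(2)^2X$ and $Y^2X$ anomalies vanish when $3\sum q_i+\sum l_i=0$ and $\frac12\sum l_i-\sum e_i-\frac32\sum q_i=0$. Together with the $YX^2$ condition, this gives
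$$\sum_i l_i=\sum_i e_i,\qquad \sum_i l_i^2=\sum_i e_i^2.\tag{4}$$

Equation (4) has two consequences.

* *No charged lepton has a tree-level mass.* Suppose $l_i=e_j$ for one pair. The two remaining $l$'s and the two remaining $e$'s then have equal sums and equal sums of squares, so they coincide up to order. A Yukawa matrix of full rank would be allowed.
* *The three partners cannot have the same charge.* By Eq. (3), $l_i-e_i=X(\phi)+X(\eta)$ when $Q_i=0$, and $l_i-e_i=-X(\phi)-X(S)$ when $Q_i=-1$. If all $Q_i$ were equal, the three differences would be equal, and Eq. (4) would make them vanish.

We take two neutral partners and one charged partner. To let all three couple to the same right-handed neutrinos we add dark singlets $S_1,S_2,\eta_3$. Three singlets $\sigma_n$ break the symmetry. The gauge charge is
$$X=F-c\,(B-L),\qquad c=\frac{176}{35},\tag{5}$$
with $F$ given in Table I.

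| Field | $SU(2)_L\times U(1)_Y$ | $F$ | $B-L$ |
|---|---|---|---|
| quarks | as in the SM | $0$ | $1/3$ |
| $L_{1,2,3}$ | $(2,-\frac12)$ | $6,\,-4,\,-2$ | $-1$ |
| $\ell_{R1,2,3}$ | $(1,-1)$ | $4,\,-6,\,2$ | $-1$ |
| $\nu_{R1,2,3}$ | $(1,0)$ | $14,\,14,\,-28$ | $-1$ |
| $\psi_1,\psi_2$ | $(1,0)$ | $-1,\,-11$ | $-1$ |
| $\psi_3$ | $(1,-1)$ | $5$ | $-1$ |
| $H$ | $(2,\frac12)$ | $0$ | $0$ |
| $\sigma_2,\sigma_4,\sigma_{12}$ | $(1,0)$ | $2,\,4,\,12$ | $0$ |
| $\phi$ | $(2,-\frac12)$ | $7$ | $0$ |
| $S,S_1,S_2$ | $(1,0)$ | $-3,\,-15,\,-25$ | $0$ |
| $\eta,\eta_3$ | $(1,1)$ | $-5,\,9$ | $0$ |

*Table I. Field content. The dark fields are those with odd $F$.*

All anomalies cancel. The vector-like $\psi_i$ do not contribute. For $L$, $\ell_R$ and $\nu_R$ respectively,
$$\sum F=(0,0,0),\qquad \sum F^2=(56,56,1176),\qquad \sum F^3=(144,-144,-16464).$$
The anomalies linear in $X$ vanish by the first set of sums, and $YX^2$ vanishes by the second. The cubic anomaly is
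$$(288+144+16464)+3c\,(112-56-1176)=16896-3360\,c=0.\tag{6}$$

A color-singlet operator has integer $F$ and integer $B-L$. It is invariant only if $35F=176(B-L)$, that is,
$$B-L=35n,\qquad F=176n,\qquad n\in\mathbb Z.\tag{7}$$
The fields that acquire vacuum expectation values (VEVs), $H$ and $\sigma_n$, have even $F$ and $B-L=0$. Hence $(-1)^F$ is unbroken and the lightest dark particle is stable. Likewise $B-L$ is conserved modulo 35, which excludes Majorana masses and neutrinoless double beta decay. Both statements hold for operators of any dimension. Renormalizable operators have $n=0$, so they conserve $F$ and $B-L$ separately.

## III. MODELS

The labels $1,2,3$ can be assigned to $e,\mu,\tau$ in any order. We speak of Model-$e$, Model-$\mu$ or Model-$\tau$ according to which lepton has the charged partner $\psi_3$.

**Yukawa interactions:**— No scalar carries $B-L$ or color, so every lepton bilinear has the form $\overline f_Lf_R$. It needs a scalar of charge $F(f_L)-F(f_R)$. Table II lists all cases.

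| Bilinear | Required $F$ | $F$ of scalars with the right SM charges |
|---|---|---|
| $\overline L\ell_R,\ \overline L\nu_R$ | even, never $0$ | $0$ or odd |
| $\overline L_i\psi_1;\ \overline L_i\psi_2$ | $(\mathbf 7,-3,-1);\ (17,\mathbf 7,9)$ | $0,\,7$ |
| $\overline L_i\psi_3$ | $(1,-9,\mathbf{-7})$ | $0,\,-7$ |
| $\overline\psi_1\ell_{Rj};\ \overline\psi_2\ell_{Rj}$ | $(\mathbf{-5},5,-3);\ (-15,\mathbf{-5},-13)$ | $-5,\,9$ |
| $\overline\psi_3\ell_{Rj}$ | $(1,11,\mathbf 3)$ | $\pm3,\pm15,\pm25$, or even |
| $\overline\psi_1\nu_{Rk};\ \overline\psi_2\nu_{Rk}$ | $(\mathbf{-15},\mathbf{-15},27);\ (\mathbf{-25},\mathbf{-25},17)$ | $\pm3,\pm15,\pm25$, or even |
| $\overline\psi_3\nu_{Rk}$ | $(\mathbf{-9},\mathbf{-9},33)$ | $5,\,-9$ |
| $\overline\psi_1\psi_2$ | $10$ | $\pm2,\pm4,\pm12$, or odd |
| $\overline\psi_3\psi_1;\ \overline\psi_3\psi_2$ | $6;\ 16$ | $5,\,-9$ |

*Table II. Lepton bilinears other than the mass terms $\overline\psi_{Li}\psi_{Ri}$. Allowed entries are in bold.*

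The quarks couple only to $H$. The complete leptonic Yukawa sector is therefore
$$\begin{aligned}-\mathcal L_Y={}&\sum_{i=1,2}\left(y_i\overline L_i\phi\,\psi_{Ri}+z_i\overline\psi_{Li}\eta\,\ell_{Ri}+x_{ik}\overline\psi_{Li}S_i\nu_{Rk}\right)\\&+y_3\overline L_3\tilde\phi\,\psi_{R3}+z_3\overline\psi_{L3}S^*\ell_{R3}+x_{3k}\overline\psi_{L3}\eta_3^*\nu_{Rk}+\sum_iM_i\overline\psi_{Li}\psi_{Ri}+{\rm h.c.},\end{aligned}\tag{8}$$
with $k=1,2$.

**Scalar interactions:**— We list all terms that are not Hermitian by themselves. By dark parity, each contains zero, two or four dark fields. Terms with $\epsilon HH$ or $\epsilon\phi\phi$ vanish identically.

*No dark field.* Write the monomial as $\sigma_2^{k_2}\sigma_4^{k_4}\sigma_{12}^{k_{12}}$, with negative powers denoting conjugates. The non-zero solutions of $k_2+2k_4+6k_{12}=0$ of degree at most four are $\pm(2,-1,0)$ and $\pm(0,3,-1)$.

*Two dark singlets.* Up to conjugation, the bilinears with $Y=0$ and $F\neq0$ are
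$$\begin{array}{c|cccccccccc}&S^2&S_1^*S_2&S^*S_1&\eta_3^*\eta&SS_1&S^*S_2&SS_2&S_1^2&S_1S_2&S_2^2\\\hline |F|&6&10&12&14&18&22&28&30&40&50\end{array}\tag{9}$$
One or two $\sigma$'s can supply $|F|=2,4,6,8,10,12,14,16,24$. Only the first four bilinears can be completed, each in exactly one way.

*One dark doublet and one dark singlet.* These need one $H$ and at most one $\sigma$, so $|F|\in\{0,2,4,12\}$. The products $H^\dagger\phi\,(\eta,\eta_3)$ have $F=2,16$. The products $H\epsilon\phi\,(S,S_1,S_2,S^*,S_1^*,S_2^*)$ have $F=4,-8,-18,10,22,32$. Only the first of each list survives.

*Two dark doublets.* Terms built from $\phi^\dagger$ and $\phi$ are Hermitian, and $(H\epsilon\phi)^2$ has $F=14$.

*Four dark fields.* Every such term factorizes into two gauge-singlet bilinears of the SM. The charges in Eq. (9) are all different, so a product with $F=0$ is a modulus squared.

The non-Hermitian part of the potential is thus
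$$\begin{aligned}V\supset{}&\kappa_1\sigma_2^2\sigma_4^*+\kappa_2\sigma_4^3\sigma_{12}^*+\lambda_1S^2\sigma_2\sigma_4+\mu_1S^*S_1\sigma_{12}+\lambda_2S_1^*S_2\sigma_{12}\sigma_2^*\\&+\lambda_3H\epsilon\phi\,S\sigma_4^*+\lambda_4H^\dagger\phi\,\eta\,\sigma_2^*+\lambda_5\eta_3^*\eta\,\sigma_{12}\sigma_2+{\rm h.c.}\end{aligned}\tag{10}$$
We take these eight couplings to be non-zero. We work in a vacuum where $H$ and all $\sigma_n$ have VEVs and the dark scalars have positive squared masses.

**Accidental flavor and CP symmetry:**— Rephase $\sigma_4,\sigma_{12},S,S_1,S_2,\phi,\eta,\eta_3$ in this order. The $n$th term of Eq. (10) contains the $n$th field of this list and no later one. All eight couplings can therefore be made real, with $\kappa_{1,2}<0$.

The vacuum does not reintroduce a phase. Gauge transformations make $\langle H\rangle$ and $\langle\sigma_2\rangle$ real. The $\kappa_1$ and $\kappa_2$ terms are then minimized by real $\langle\sigma_4\rangle$ and $\langle\sigma_{12}\rangle$. They also give masses to both physical phase modes, so there is no Goldstone boson.

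Next, rephasing $\psi_{Li}$, $L_i$ and $\ell_{Ri}$ makes $M_i$, $y_i$ and $z_i$ real. At $x=0$ the theory thus conserves CP outside the quark sector. It also conserves three flavor numbers, acting on $(L_i,\ell_{Ri},\psi_i)$. Flavor and CP violation reside entirely in $x$, a form of minimal flavor violation [19] that is here derived.

Rotations of $\nu_{R1,2}$ reduce $x$ to the Hermitian rank-two matrix $W=xx^\dagger$. It has eight parameters, of which flavor rephasings remove two. What remains is two eigenvalues, three angles and **one phase**.

The consequences hold at every loop order. We set aside the CKM phase and the QCD angle, whose effects are also present in the SM. An amplitude without external $\nu_R$ depends on $x$ only through $W$.

* A transition $\ell_i\to\ell_j$ must carry the flavor charges of $W_{ij}$ or its conjugate. It is at least of order $x^2$.
* An EDM is invariant under flavor rephasings and odd under $W\to W^*$. The invariant monomials of degree at most two, $W_{ii}$, $W_{ii}W_{jj}$ and $|W_{ij}|^2$, are real. The first odd invariant is of Jarlskog type [20], so
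$$d_\ell\ \propto\ {\rm Im}\,(W_{12}W_{23}W_{31})+\mathcal O(x^8).\tag{11}$$

**Neutrino and charged-lepton masses:**— After symmetry breaking, Eq. (10) mixes the dark scalars along two chains,
$$\phi^+-\eta-\eta_3,\qquad\qquad\phi^{0*}-S-S_1-S_2.$$
The squared-mass matrices $\mathcal M^2$ are real and tridiagonal. The $\lambda_1$ term splits the neutral chain into real and imaginary parts, whose matrices differ only in the $SS$ entry.

For a singlet $s$ in either chain, define
$$G_i^s(u,t)=\left[\left(t+u\mathcal M^2+(1-u)M_i^2\right)^{-1}\right]_{\phi s},\qquad 0<u\le1,\quad t\ge0,\tag{12}$$
averaged over real and imaginary parts in the neutral case. For a positive-definite tridiagonal matrix $A$, Cramer's rule gives
$$(A^{-1})_{1n}=(-1)^{n-1}A_{12}\cdots A_{n-1,n}\,\frac{\det A_{>n}}{\det A},$$
where $A_{>n}$ is the block below and to the right of entry $n$. Both determinants are positive. Hence $G_i^s$ never vanishes, and its sign does not depend on $u$ or $t$.

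Consider a scalar eigenstate of mass $m_b$ with real chiral couplings $g_L,g_R$ to a lepton and a fermion of mass $M$ and charge $Q$. Its standard chirality-flipping contributions [13,21] are
$$\delta m=\frac{g_Lg_RM}{16\pi^2}\int_0^1\!du\,\ln D,\qquad \delta a=-\frac{m_\ell\,g_Lg_RM}{8\pi^2}\int_0^1\!du\,\frac{(1-u)(u+Q)}{D},\tag{13}$$
with $D=um_b^2+(1-u)M^2$. Summing over eigenstates gives the $\phi s$ element of the corresponding matrix function, and the divergence cancels. Using $(\ln A)_{\phi s}=-\int_0^\infty dt\,[(t+A)^{-1}]_{\phi s}$ and absorbing signs into $y_i$ and $z_i$, we obtain
$$m_i=y_iz_i\,I_i^{s_i},\qquad (M_\nu)_{ik}=K_i\,x_{ik},\qquad K_i=\pm y_i\,I_i^{s'_i},\tag{14}$$
$$I_i^s=-\frac{M_i}{16\pi^2}\int_0^1\!du\int_0^\infty\!dt\;G_i^s(u,t).$$
Here $s_i=(\eta,\eta,S)$ and $s'_i=(S_1,S_2,\eta_3)$. None of the $I_i^s$ vanishes.

The products $y_iz_i$ therefore fit the charged-lepton masses, whose matrix is automatically diagonal. The choice
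$$x_{ik}=\frac{U_{ik}\,m_{\nu_k}}{K_i}\tag{15}$$
reproduces any PMNS matrix $U$, where $k$ runs over the two massive states. Both orderings and any Dirac phase are possible. As in Ref. [5], the lightest neutrino is massless.

**Lepton magnetic dipole moment:**— The couplings cancel in the ratio of the two expressions in Eq. (13):
$$\Delta a_i=2m_i^2\;\frac{\int_0^1du\,(1-u)(u+Q_i)\,G_i^{s_i}(u,0)}{\int_0^1du\int_0^\infty dt\,G_i^{s_i}(u,t)}.\tag{16}$$
Chirality-preserving terms are smaller by a loop factor. The weight $(1-u)(u+Q_i)$ is positive for $Q_i=0$ and negative for $Q_i=-1$, while $G$ has a fixed sign. For arbitrary dark masses and mixings, therefore,
$$\Delta a_1>0,\qquad\Delta a_2>0,\qquad\Delta a_3<0.\tag{17}$$
This extends the two-scalar sign rule of Refs. [13,14] to the full chains. Model-$e$ has the signs favored by cesium, and Model-$\tau$ and Model-$\mu$ have the sign of $\Delta a_e$ favored by rubidium.

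When $S_1,S_2,\eta_3$ mix weakly and the $\lambda_1$ splitting is small, each loop contains two scalars with mixing angle $\theta$. With $r_{1,2}$ their squared masses in units of $M_i^2$, Eqs. (14) and (16) reduce to the known form [13,14]
$$m_i=\frac{y_iz_iM_i\sin2\theta}{32\pi^2}\,\Delta p,\qquad\Delta a_i=\frac{2m_i^2}{M_i^2}\,\frac{\Delta f}{\Delta p}.\tag{18}$$
Here $\Delta p=p(r_2)-p(r_1)$, $\Delta f=f_{Q}(r_1)-f_{Q}(r_2)$, and
$$p=\frac{r\ln r}{r-1},\qquad f_0=\frac{r^2-1-2r\ln r}{2(r-1)^3},\qquad f_{-1}=-\frac{2r^2\ln r-3r^2+4r-1}{2(r-1)^3}.$$

Table III gives two benchmark points with the same spectrum. One scalar pair is weakly mixed, with masses 300 and 1200 GeV. The other is maximally mixed, with squared masses $m^2(1\mp\varepsilon)$, where $m=1200$ GeV and $\varepsilon=0.2$. The light scalar is $S$ at point I and $\eta$ at point II.

| Point | $\ell$ | $M_\ell$ [GeV] | $(r_1,r_2)$ | $\theta$ | $\Delta p$ | $\Delta f$ | $y_\ell z_\ell$ | $\Delta a_\ell$ |
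|---|---|---|---|---|---|---|---|---|
| I (Model-$e$) | $e$ | 300 | $(1,16)$ | 0.005 | 1.957 | $-0.2275$ | 0.027 | $-6.7\times10^{-13}$ |
| | $\mu$ | 6000 | $(0.032,0.048)$ | $\pi/4$ | 0.0393 | 0.0200 | 0.14 | $3.2\times10^{-10}$ |
| | $\tau$ | 2400 | $(0.2,0.3)$ | $\pi/4$ | 0.1136 | 0.0353 | 2.06 | $3.4\times10^{-7}$ |
| II (Model-$\tau$) | $e$ | 300 | $(1,16)$ | 0.05 | 1.957 | 0.1420 | 0.0028 | $4.2\times10^{-13}$ |
| | $\mu$ | 6000 | $(0.0025,0.04)$ | 0.05 | 0.1191 | 0.0700 | 0.47 | $3.6\times10^{-10}$ |
| | $\tau$ | 2400 | $(0.2,0.3)$ | $\pi/4$ | 0.1136 | $-0.0203$ | 2.06 | $-2.0\times10^{-7}$ |

*Table III. Benchmark points from Eq. (18). The few-GeV mass gaps introduced in Sec. V change the entries by about 1%.*

Two-loop QED logarithms [22] lower the electron and muon entries by 10–15%. With or without them, point I agrees with $\Delta a_e^{\rm Cs}$ within $2\sigma$, point II agrees with $\Delta a_e^{\rm Rb}$ within $1\sigma$, and both agree with Eq. (1).

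Setting $M_\mu=1.2$ TeV at point I gives $\Delta a_\mu=2.6\times10^{-9}$. The 2021 values fitted in Ref. [5] are then reproduced within $1\sigma$ as well. The largest couplings needed are $y_\tau=z_\tau\simeq1.44$.

## IV. EXPERIMENTAL CONSTRAINTS

**Flavor violation and EDMs:**— By Eq. (15), $|x|\lesssim10^{-4}$ whenever $|K_i|\gtrsim0.5$ keV. At both points this holds if $S_1,S_2,\eta_3$ mix at the level of a few percent.

The dark contribution to $\mu\to e\gamma$ first arises at two loops. With all other couplings of order one, power counting gives
$${\rm BR}(\mu\to e\gamma)\lesssim|W_{e\mu}|^2\left(300\ {\rm GeV}/M\right)^4\lesssim10^{-16},$$
where $M$ is the lightest dark mass. The invariant in Eq. (11) is at most of order $10^{-24}$. Even multiplied by an unsuppressed one-loop dipole, $ev/(16\pi^2M^2)\simeq3\times10^{-19}\,e$ cm with $v=246$ GeV, it gives $|d_e|\lesssim10^{-42}\,e$ cm.

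A Planck-suppressed operator $\overline L_eHe_R\,\sigma/M_{\rm Pl}$, with $\sigma=\sigma_2$ or $\sigma_4^*$, can misalign the electron mass. The induced phase is about $3\times10^{-8}\,(\langle\sigma\rangle/10^6\ {\rm GeV})$, so we take $\langle\sigma_{2,4}\rangle\lesssim10^6$ GeV.

**Vacuum stability:**— The tau mass needs a trilinear coupling $A=\sqrt2\,\varepsilon m^2/v\simeq1.66$ TeV for the maximally mixed pair. Let $\rho$ be the sum of the squared moduli of that pair. With the $\sigma_n$ integrated out, a Higgs quartic $\lambda_H$ and a dark quartic $\lambda_d$ give
$$V\ge\lambda_H\left(|H|^2-\tfrac{v^2}2\right)^2+(m^2-A|H|)\rho+\lambda_d\rho^2\ge\rho\left[\bar\lambda|H|^2-A|H|+m^2-\tfrac{\bar\lambda v^2}{2}\right],$$
where $\bar\lambda=2\sqrt{\lambda_H\lambda_d}$. The bracket is non-negative if $A^2\le4\bar\lambda(m^2-\bar\lambda v^2/2)$, which holds for $\lambda_d\ge0.5$. The weakly mixed pair, with trilinear coupling $A'$, is stable if its Higgs portal coupling exceeds $A'^2/m^2$. The values used in Sec. V allow this.

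**Electroweak precision constraints:**— For the maximally mixed pair, the terms of order $\varepsilon^2$ cancel in the $T$ parameter. The remainder is $\alpha T\simeq m^2\varepsilon^4/(480\pi^2v^2)$, or $T\simeq10^{-3}$. The tau Yukawa coupling, obtained from $\partial\ln m_\tau/\partial\ln v$, exceeds its SM value by 1%.

**LHC bounds on scalars and fermions:**— Only one charged dark state lies below 1 TeV. It has a mass near 300 GeV and decays to DM and a soft electron, so the 450 GeV slepton bound used in Ref. [5] does not apply. The compressed-slepton search of Ref. [23] reaches 251 GeV for degenerate selectrons and smuons of both chiralities. Point II resembles a single right-handed selectron and lies beyond that reach. Point I has a charged fermion with a larger cross section. We have not recast this or later searches for it.

**Bounds on the vector boson:**— We take $\langle\sigma_{12}\rangle\sim10^7$ GeV, so that $M_{Z'}/g_X\sim10^8$ GeV. This is far beyond collider and direct-detection limits.

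If the three $\nu_R$ thermalize and decouple above the top mass, then $\Delta N_{\rm eff}\le0.14$. That is allowed by Planck [24], but is in tension with the ACT value $N_{\rm eff}=2.86\pm0.13$ [25]. Reheating near the weak scale leaves the $\nu_R$ unpopulated and still allows DM freeze-out.

## V. DARK MATTER

By Eq. (7), the lightest particle with odd $F$ is stable. At point I it is the lighter real component of $S$. At point II it is the Dirac fermion $\psi_e$.

### A. DM Direct Detection and Parameter Space

**Point I:**— We take $y_e=0.27$, $z_e=0.1$, and a splitting of about 0.1 GeV between the two components of $S$. The $Z$ and photon couplings connect different components, so the scattering they mediate is kinematically closed. Higgs exchange through an effective coupling $\lambda|S|^2|H|^2$ gives [26]
$$\sigma_{\rm SI}=\frac{\lambda^2f_N^2m_N^4}{4\pi m_h^4m_S^2}\simeq10^{-49}\left(\frac{\lambda}{10^{-3}}\right)^2{\rm cm}^2,$$
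with $f_N=0.3$. For $\lambda\lesssim4\times10^{-3}$ this is below even the strongest point of the LZ limit, $2.2\times10^{-48}$ cm$^2$ [27].

**Point II:**— We take $y_e=0.2$ and $z_e=0.014$. The Dirac fermion acquires a magnetic moment [28]
$$\mu_\psi=\frac{eM_e}{32\pi^2}\int_0^1du\left[\frac{z_e^2\,u}{m_\eta^2-uM_e^2}+\frac{y_e^2\,u}{m_\phi^2-uM_e^2}\right]\simeq2\times10^{-11}\,\mu_B.$$
This is more than twenty times smaller than the strongest PandaX-4T limit [29]. At leading logarithm, the charge radius corresponds to $\sigma_{\rm SI}\lesssim10^{-48}$ cm$^2$, about an order of magnitude below the LZ limit at this mass.

### B. DM Relic Density

At both points the DM coannihilates with the nearby charged state. In the limit of unbroken electroweak symmetry, the $s$-wave particle–antiparticle cross sections of that state are
$$\text{I:}\quad\sigma_cv=\frac{49\,g'^4}{128\pi M^2},\qquad\qquad\text{II:}\quad\sigma_cv=\frac{2g'^4+\lambda_\eta^2}{16\pi M^2}.$$
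Here $g'$ is the hypercharge coupling, and $\lambda_\eta$ is the effective $|\eta|^2|H|^2$ coupling, which we set to 0.6.

For a relative mass gap $\Delta$ and $\xi=M/T$, the standard freeze-out approximation [30] reads
$$\Omega h^2\simeq\frac{1.07\times10^9\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\int_{\xi_f}^\infty d\xi\;2w^2\sigma_cv/\xi^2},\qquad w=\frac{g_ce^{-\xi\Delta}}{g_0+2g_ce^{-\xi\Delta}}.\tag{19}$$
The degrees of freedom are $(g_0,g_c)=(2,2)$ at point I and $(4,1)$ at point II.

With $M=300$ GeV, $g'^2=0.13$, $\xi_f=25$ and $\sqrt{g_*}=9.3$, Eq. (19) gives $\Omega h^2\simeq0.05$ at $\Delta=0$ for both points. The abundance grows continuously with $\Delta$ and becomes much too large once coannihilation shuts off. It therefore crosses the observed value 0.12 [24]. Equation (19) puts the crossing at a gap of about 6 GeV for point I and 3 GeV for point II. Corrections of tens of percent to $\sigma_c$ move the crossing but do not remove it.

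## VI. CONCLUSION

One-loop Dirac neutrino masses, stable DM and chirally enhanced AMM shifts of opposite sign can be obtained without assumptions about flavor or CP. The gauge symmetry of Eq. (5) allows only the couplings in Eqs. (8) and (10), apart from Hermitian scalar terms and the SM quark couplings. Their single physical phase is the neutrino Dirac phase. The alignment that Ref. [5] assumed, and that Ref. [18] still needed for a negative $\Delta a_e$, is here an accidental symmetry.

The models predict a massless lightest neutrino, no neutrinoless double beta decay, and one negative and two positive AMM shifts. For $|x|\lesssim10^{-4}$, flavor violation and new EDMs are far below present limits. Either value of $\Delta a_e$ in Eq. (2) points to a charged state at a few hundred GeV.

The symmetry statements hold to all orders in perturbation theory, and the mass and sign relations hold at one loop. The collider and DM results are estimates that call for a numerical study. We do not claim that the charges are unique or minimal, and we have not addressed the hierarchy between the weak and $U(1)_X$ scales.
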